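\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Two-swap terms]{Two-swap terms for long Dirichlet polynomials of $GL(2)$ $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $r\ge 2$. Over holomorphic forms $f$ of fixed weight and all levels of size $Q$, we average the Dirichlet polynomial of length $N$ attached to a product of $r$ shifts of $L(s,f)$. The answer contains the two-swap terms predicted by the Conrey--Keating heuristic. For a full Hecke basis we prove this unconditionally when $N\le Q^{2+\delta}$. On the Lindel\"of hypothesis we prove it, also for newforms, when $N\le Q^{4-\eta}$.
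\end{abstract}

\maketitle

\section{Introduction}

The moments of a family of $L$-functions are conjecturally given by the recipe of Conrey, Farmer, Keating, Rubinstein and Snaith \cite{cfkrs}. Its answer is a sum of terms in which some of the $L$-functions have been exchanged for their duals, and a term with $\ell$ such swaps is called an $\ell$-swap term. For low moments all of these terms can be reached through the functional equation. For high moments the way in which they arise is poorly understood. In this paper we obtain the two-swap terms, for moments of every order, in a family of modular $L$-functions.

Conrey and Keating \cite{ck1} proposed to replace the product of $L$-functions by a Dirichlet polynomial of length $N$. The $\ell$-swap terms should then enter one after another as $N$ grows. The zero-swap term is the diagonal. One-swap terms for moments of arbitrary order were obtained by Hamieh and Ng \cite{hn} for $\zeta(s)$, assuming an additive divisor conjecture. Assuming the Lindel\"of hypothesis, they were obtained by Baluyot and Turnage-Butterbaugh \cite{bt} for Dirichlet characters, by Conrey and Rodgers \cite{cr} for quadratic characters, and by Conrey and Fazzari \cite{cf} for modular forms of large weight. Conrey and Keating \cite{ck4,ck5} derived the terms with two or more swaps heuristically. We know of no proof in the literature, in any family, that two-swap terms appear in these averages for moments of arbitrary order.

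Fix an even weight $k\ge6$, an integer $r\ge 2$, and smooth functions $\Psi,V$ supported on $[1,2]$. Let $|\alpha_1|,\dots,|\alpha_r|\le 1/\log Q$. For a newform $f$ of weight $k$ and trivial nebentypus write $\prod_i L(s+\alpha_i,f)=\sum_n \lambda_{f,\alpha}(n)n^{-s}$, and put
\begin{align}
\cS=\sum_{q\ge1}\Psi\Big(\frac qQ\Big)\sum_f \omega_f(q)\sum_{n\ge1}\frac{\lambda_{f,\alpha}(n)}{\sqrt n}V\Big(\frac nN\Big).
\end{align}
We consider two choices of the weights $\omega_f(q)$. In the \emph{newform family} the $f$-sum is the harmonic average over the newforms of level $q$. In the \emph{full family} it is the harmonic average over a Hecke basis of $S_k(\Gamma_0(q))$, each basis element being given the $L$-function of its newform. For $U\subseteq\{1,\dots,r\}$ let $\cM_U(z_1,\dots,z_r)$ be the term of the recipe in which the $L$-functions indexed by $U$ are swapped. It is written out in (\ref{MU}). The prediction is that $\cS$ is a sum of inverse Mellin transforms of the $\cM_U$ with $|U|$ even, and that $U$ contributes once $N$ exceeds $Q^{|U|}$. We prove

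\begin{theorem}\label{main1}
Suppose that $k\ge 6+r/4$. There is $\delta>0$ such that for the full family and $1\le N\le Q^{2+\delta}$ we have
\begin{align}
\label{mainline}
\cS=\sum_{|U|\in\{0,2\}}\frac1{2\pi i}\int_{(1/50)}\widetilde V(s)N^s\cM_U(s+\alpha_1,\dots,s+\alpha_r)\,ds+O(Q^{1-\delta}).
\end{align}
\end{theorem}

\begin{theorem}\label{main2}
Assume the Lindel\"of hypothesis (\ref{glh}). For every $\eta>0$ there is $\delta>0$ such that (\ref{mainline}) holds for $1\le N\le Q^{4-\eta}$, both for the newform family and for the full family.
\end{theorem}

\noindent The first theorem is unconditional. The second covers every power of $Q$ below $Q^4$, where the four-swap terms are due to appear. We have not tried to optimize $\delta$. In our families the root number averages to zero, so the two-swap terms are the first ones after the diagonal. The proof relies on this and does not apply to $\zeta(s)$.

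The newform family was introduced by Baluyot, Chandee and Li \cite{bcl}, who found its one-level density for support in $(-4,4)$ on the generalized Riemann hypothesis. Chandee, Lee and Li \cite{cll} extended this to centered moments, where off-diagonal main terms occur. These works are the closest to ours in method. We take from \cite{bcl} the passage to a complementary level, an idea that goes back to Deshouillers and Iwaniec \cite{di}. The extraction of main terms from poles of the continuous spectrum is familiar from Motohashi \cite{mot} and Blomer and Khan \cite{bk}. What identifies these poles with the two-swap terms is the local identity of Lemma \ref{local}.

The two-swap terms change the leading constant, so they are not of lower order.

\begin{corollary}
Let $\alpha_1=\dots=\alpha_r=0$ and $N=Q^\vartheta$, where $\vartheta>0$ is fixed, $\vartheta\neq2$, and $N$ lies in the range of either theorem. Put $R=\binom r2$ and $m=\binom{r-2}2$. Under the assumptions of that theorem,
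\begin{align*}
\frac{\cS}{Q(\log Q)^{R-1}}=\mathfrak a\,\widetilde\Psi(1)\widetilde V(0)\Big(\frac{\vartheta^{R-1}}{2^R(R-1)!}-\one_{\vartheta>2}\,P(\vartheta-2)\Big)+o(1).
\end{align*}
Here $\mathfrak a>0$ depends only on $r$ and the family, and $P(x)$ is a polynomial whose lowest term is $x^m/\big(2^{m+1}m!\,(r-2)!\,(r-1)!\big)$.
\end{corollary}

\proof
By Cauchy's formula we may first take $|\alpha_i|=(i+1)/\log Q$ and then average. If $\vartheta<2$, the terms of (\ref{mainline}) with $|U|=2$ are negligible because of the factor $(N/Q^2)^s$. In the remaining terms we move the contour to $\Re(s)=-1/50$. All poles lie inside the circle $|s|=(r+2)/\log Q$. Now rescale $s$ and the $\alpha_i$ by $\log Q$. Each of the $R$ zeta factors in (\ref{MU}) is asymptotic to its polar part, and the convergent Euler product tends to its value $\mathfrak a>0$ at the origin. So $U=\emptyset$ gives $\mathop{\rm Res}_{s=0}e^{\vartheta s}(2s)^{-R}$, and the sets with $|U|=2$ give $-\mathop{\rm Res}_{s=0}e^{(\vartheta-2)s}T(s)$, where
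\begin{align*}
T(s)=\lim_{\alpha\to0}\sum_{|U|=2}\frac{e^{-\alpha_U}}{2s+\alpha_U}\prod_{\substack{i<i'\\ i,i'\notin U}}\frac1{2s+\alpha_i+\alpha_{i'}}\prod_{\substack{i\in U\\ i'\notin U}}\frac1{\alpha_{i'}-\alpha_i},\qquad \alpha_U=\sum_{i\in U}\alpha_i.
\end{align*}
Expand everything but the last product as a power series in $\alpha$. Only the part of degree $2(r-2)$ contributes to the limit, so $T$ is a polynomial in $1/s$. Its lowest term is $(2s)^{-m-1}$ times
\begin{align*}
-\frac12\cdot\frac1{(2\pi i)^2}\oint\oint\frac{e^{-u_1-u_2}(u_1-u_2)^2}{(u_1u_2)^r}\,du_1du_2=\frac1{(r-2)!\,(r-1)!}.
\end{align*}
\endproof

{\it Notation.} We fix a small $\epsilon>0$ and take $Q$ large. Implied constants may depend on $r,k,\eta,\Psi,V$ and $\epsilon$, but those in exponents depend only on $r$ and $k$. We write $\widetilde V(s)=\int_0^\infty V(x)x^{s-1}dx$, $\zeta_p(s)=(1-p^{-s})^{-1}$, $z_i=s+\alpha_i$ and $z_U=\sum_{i\in U}z_i$. The $p$-adic valuation is $v_p$, and $\theta=7/64$.

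\subsection{Sketch}

In this outline we ignore oldforms and ramified primes. After the Petersson formula, the off-diagonal part of $\cS$ resembles
\begin{align*}
\sum_{n\approx N}\frac{d_r(n)}{\sqrt n}\sum_{q\approx Q}\sum_{c\ge1}\frac{S(n,1;cq)}{cq}J_{k-1}\Big(\frac{4\pi\sqrt n}{cq}\Big),
\end{align*}
and $c$ is essentially at most $\sqrt N/Q$. We detect the sizes of $n$ and $q$ by Mellin variables $s$ and $w$, and sum over $q$ by the Kuznetsov formula of level $c$. This produces the products $\prod_iL(\half+z_i+\frac w2,g)$ for forms $g$ of level $c$. On the Lindel\"of hypothesis, those which are entire contribute about $\sqrt N/Q$, which is less than $Q$ for $N<Q^4$.

The Eisenstein series of level one and spectral variable $u$ produces
\begin{align*}
\prod_{i=1}^r\zeta\big(\half+z_i+\tfrac w2-u\big)\zeta\big(\half+z_i+\tfrac w2+u\big).
\end{align*}
A residue in $s$ followed by a residue in $u$ singles out two shifts, say by $\frac w2-u=\half-z_1$ and $\frac w2+u=\half-z_2$. At each prime, changing the level and evaluating on this Eisenstein series amounts to integrating against
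\begin{align*}
\prod_\pm\frac{L_p(\frac w2\pm u,\pi)}{L_p(1-\frac w2\mp u,\pi)}=\frac{L_p(\half-z_1,\pi)L_p(\half-z_2,\pi)}{L_p(\half+z_1,\pi)L_p(\half+z_2,\pi)}.
\end{align*}
This kernel swaps exactly two $L$-functions.

\subsection{Automorphic forms and $L$-functions}

A newform $g$ will have trivial nebentypus and may be holomorphic, Maass or Eisenstein. In the last case $L(s,g)=L(s-u,\chi)L(s+u,\overline\chi)$ with $\chi$ primitive and $u\in i\mathbb R$, and the level is the square of the conductor of $\chi$. The letter $f$ is reserved for holomorphic newforms of weight $k$. Let $q_g$ be the level of $g$, and let $T_g$ be its weight or one plus the modulus of its spectral parameter. The Lindel\"of hypothesis asserts that for every $\kappa>0$,
\begin{align}
\label{glh} L(s,g)\ll_\kappa (q_gT_g|s|)^\kappa\qquad(\Re(s)\ge\half),
\end{align}
away from any poles. Unconditionally we have the convexity bound $(q_gT_g^2|s|^2)^{1/4+\kappa}$.

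The \emph{type} $\pi$ of $g$ at $p$ consists of $\cc=\cc(\pi)=v_p(q_g)$ and the Hecke eigenvalues $\lambda(p^\nu)$. If $\cc=0$ then
\begin{align*}
\lambda(p^\nu)=\frac{\xi^{\nu+1}-\xi^{-\nu-1}}{\xi-\xi^{-1}},\qquad p^{-\theta}\le|\xi|\le p^\theta,
\end{align*}
by Kim and Sarnak \cite{ks}. If $\cc=1$ then $\lambda(p^\nu)=(\pm p^{-1/2})^\nu$, and if $\cc\ge2$ then $\lambda(p^\nu)=0$ for $\nu\ge1$. We call $\pi$ tempered if $\cc\ge1$ or $|\xi|=1$. By Deligne's theorem all types of $f$ are tempered. Put $\ell(x,\pi)=\sum_\nu\lambda(p^\nu)x^\nu$, and let $\one_j$ be the indicator function of $\cc=j$.

We define functions $K_j(\nu)=K_j(\nu;\pi)$ for $j,\nu\ge0$, which vanish when $\cc>j$. With $\lambda(p^{-1})=0$, let
\begin{align}
\label{K0} K_j(\nu)&=\lambda(p^\nu)&&(j=\cc\le1),\\
\label{K1} K_1(\nu)&=\frac{(p+1)\lambda(p^\nu)-p\lambda(p)\lambda(p^{\nu-1})}{(p-\xi^2)(p-\xi^{-2})}&&(\cc=0).
\end{align}
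For $j\ge2$ let $K_j(\nu)=0$ if $\nu\ge1$, and
\begin{align}
\label{Kj} K_j(0)=\zeta_p(2)p^{1-j}K_1(0)+\sum_{2\le i\le j}p^{i-j}\one_i.
\end{align}
It follows that
\begin{align}
\label{ind} \one_2=K_2(0)-\zeta_p(2)p^{-1}K_1(0),\qquad \one_j=K_j(0)-p^{-1}K_{j-1}(0)\quad(j\ge3),
\end{align}
and that for $\cc=0$ and $j\in\{0,1\}$,
\begin{align}
\label{Kexp} K_j(\nu)=\sum_\pm\frac{\xi^{\pm\nu}}{(1-\xi^{\mp2})(1-p\xi^{\pm2})^j}.
\end{align}
For $j\ge\cc$ we have
\begin{align}
\label{Kbound} 0<K_j(0)\ll p^{\cc-j},\qquad |K_j(\nu)|\le(3\nu+1)p^{\theta\nu}K_j(0),
\end{align}
and $\theta$ can be replaced by $0$ for tempered types. Set $K_{g,q}(n)=\prod_pK_{v_p(q)}(v_p(n))$, evaluated at the types of $g$.

Let $\omega_f=\Gamma(k-1)(4\pi)^{1-k}\|f\|^{-2}$, the Petersson norm being taken on $\Gamma_0(q_f)$. In the newform family $\omega_f(q)=\omega_f\one_{q=q_f}$. In the full family $\omega_f(q)=\omega_fK_{f,q}(1)$, which by the proof of Lemma \ref{trace} is the total harmonic weight of the forms of level $q$ coming from $f$. Correspondingly we put
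\begin{align*}
W_p(X)=X^{\cc}\qquad\text{or}\qquad W_p(X)=\sum_{j\ge0}X^jK_j(0).
\end{align*}

Let $m_p$ be the following measure on tempered types. On $\cc=0$ it is the Sato--Tate measure $\half(1-\xi^2)(1-\xi^{-2})\frac{d\xi}{2\pi i\xi}$. Each of the two types with $\cc=1$ has mass $\half(1-p^{-1})$, the type $\cc=2$ has mass $1-\zeta_p(2)p^{-1}$, and each type $\cc\ge3$ has mass $1-p^{-1}$. By Lemma \ref{local}(i), integration against $m_p$ gives the diagonal term of the Petersson formula.

The functional equation reads
\begin{align*}
L(\half+z,f)=\epsilon_f\,q_f^{-z}\,\mathcal X(z)L(\half-z,f),\qquad \mathcal X(z)=(2\pi)^{2z}\frac{\Gamma(\frac k2-z)}{\Gamma(\frac k2+z)},\qquad\epsilon_f=\pm1.
\end{align*}
The recipe applies it to the factors indexed by $U$, discards odd $|U|$, and replaces each Euler factor by its mean. The sum over $q$ is then given by the pole at $w=1-z_U$ of its generating Dirichlet series. With $z_i'=-z_i$ for $i\in U$ and $z_i'=z_i$ otherwise, the outcome is
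\begin{multline}
\label{MU} \cM_U=Q^{1-z_U}\widetilde\Psi(1-z_U)\prod_{i\in U}\mathcal X(z_i)\\
\times\prod_p\Big(1-\frac1p\Big)\int W_p(p^{z_U-1})\,p^{-\cc z_U}\prod_{i=1}^r\ell(p^{-1/2-z_i'},\pi)\,dm_p(\pi).
\end{multline}
For $|\Re(z_i)|\le1/20$ the Euler factor is $1+\sum_{i<i'}p^{-1-z'_i-z'_{i'}}+O(p^{-3/2})$. As usual, the product stands for $\prod_{i<i'}\zeta(1+z_i'+z'_{i'})$ times an absolutely convergent product.

The sum of $\cM_U$ over $|U|=2$ is symmetric in the $z_i$ and has at most simple poles along $z_i=z_{i'}$, so it has no poles there. Both sides of (\ref{mainline}) are thus holomorphic in $\alpha$. By the maximum principle we may assume from now on that
\begin{align}
\label{sep} |\alpha_i|=(i+1)/\log Q,\qquad\text{so that}\qquad|\alpha_i-\alpha_{i'}|\ge1/\log Q\quad(i\ne i').
\end{align}
We may also move the contour in (\ref{mainline}) to $\Re(s)=\epsilon$.

\subsection{Trace formulae}

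Define $\Delta_q(n)=\sum_f\omega_fK_{f,q}(n)$. Sums over $g$ include an integral over the continuous spectrum.

\begin{lemma}\label{trace} {\bf Trace formulae.}

(i) We have
\begin{align}
\label{pet} \Delta_q(n)=\one_{n=1}+2\pi i^{-k}\sum_{q|m}\frac{S(n,1;m)}mJ_{k-1}\Big(\frac{4\pi\sqrt n}m\Big).
\end{align}

(ii) Let $\phi\in C^2[0,\infty)$ satisfy $\phi(0)=\phi'(0)=0$ and $\phi^{(j)}(x)\ll(1+x)^{-9/4}$ for $j\le2$. There are weights $\varpi_g>0$ such that
\begin{align}
\label{kuz} \sum_{q|m}\frac{S(n,1;m)}m\phi\Big(\frac{4\pi\sqrt n}m\Big)=\sum_g\varpi_gK_{g,q}(n)\widehat\phi(g).
\end{align}
Here $\widehat\phi(g)=i^{k'}\int_0^\infty J_{k'-1}(x)\phi(x)\frac{dx}x$ if $g$ is holomorphic of weight $k'$, and
\begin{align*}
\widehat\phi(g)=\frac{\pi i}{2\sinh\pi\tau}\int_0^\infty\big(J_{2i\tau}(x)-J_{-2i\tau}(x)\big)\phi(x)\frac{dx}x
\end{align*}
if $g$ has spectral parameter $\tau$. For the Eisenstein series of level one, with $u=i\tau$, the weight is the measure $\pi^{-1}|\zeta(1+2i\tau)|^{-2}d\tau$ on $\mathbb R$.

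(iii) For $T,M\ge1$ and complex numbers $a(n)$,
\begin{align}
\label{ls} \sum_{T_g\le T}\varpi_g\Big|\sum_{n\le M}a(n)K_{g,q}(n)\Big|\ll M^\epsilon\, T\Big(T^2+\frac Mq\Big)^{1/2}\|a\|_2.
\end{align}
\end{lemma}

\proof
Parts (i) and (ii) are the formulae of Petersson and Kuznetsov \cite[Proposition 14.5, Theorem 16.5]{ik}, with the orthonormal basis grouped by newforms. For the normalization at level one see \cite[Theorem 2.3]{mot}. We check that the forms $F$ coming from $g$, with normalized coefficients $\rho_F(n)$, satisfy
\begin{align}
\label{class} \sum_F\overline{\rho_F(1)}\rho_F(n)=\varpi_gK_{g,q}(n),
\end{align}
where $\varpi_g$ is the value of $|\rho_g(1)|^2$ at level $q_g$.

The forms $F$ span the same space as the $g(dz)$ with $d\,|\,q/q_g$. The Gram matrix of the latter, unitarily normalized, is a tensor product over primes. Its factor at $p$ is proportional to the Gram matrix in $\ell^2(\mathbb Z_{\ge0})$ of $\mathbf w=(\lambda(p^\nu)p^{-\nu/2})_\nu$ and its first $j-\cc$ shifts, where $j=v_p(q)$. See \cite[Section 5]{bm} for cusp forms and \cite[Section 8]{you} for Eisenstein series. Let $\Pi$ be the orthogonal projection onto the span of these sequences, and let $\mathbf e_\nu$ be the standard basis. The factor at $p$ of the left side of (\ref{class}) is then
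\begin{align*}
[\Gamma_0(p^\cc):\Gamma_0(p^j)]^{-1}\|\mathbf w\|^2p^{\nu/2}\langle\Pi\mathbf e_0,\mathbf e_\nu\rangle.
\end{align*}
For $j=\cc$ this is $\lambda(p^\nu)$. For $j\ge\max(2,\cc)$ the Hecke recursion shows that $\Pi\mathbf e_0=\mathbf e_0$. Since $\|\mathbf w\|^2$ equals $\zeta_p(2)(p+1)K_1(0)$, $\zeta_p(2)$ or $1$ for $\cc=0$, $\cc=1$ or $\cc\ge2$, we get (\ref{Kj}). For $\cc=0$ and $j=1$, the shift $\mathbf w_1$ is orthogonal to $\mathbf e_0$ and to $\mathbf w-\frac{\sqrt p\,\lambda(p)}{p+1}\mathbf w_1$. Projecting onto the latter vector gives (\ref{K1}).

Part (iii) follows from (\ref{class}), the Cauchy--Schwarz inequality and the spectral large sieve \cite[Theorem 2]{di}, which states that
$\sum_{T_F\le T}|\sum_{n\le M} a(n)\rho_F(n)|^2\ll M^\epsilon(T^2+M/q)\|a\|_2^2$.
\endproof

\noindent From (\ref{pet}) we get $\Delta_q(1)\ll1$. Hence $\sum_{q_f=q}\omega_f\ll1$, and $\Delta_q(n)\ll n^\epsilon$ by (\ref{Kbound}).

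\subsection{Local transforms}

We will apply (\ref{kuz}) to $\phi_w(x)=x^wJ_{k-1}(x)$, which is admissible for $\Re(w)=-7/4$.

\begin{lemma}\label{arch}
The transforms $\widehat\phi_w(g)$ are holomorphic for $2-k<\Re(w)<1$. If $g$ has spectral parameter $\tau$ and $u=i\tau$, then $\widehat\phi_w(g)$ equals
\begin{align}
\label{Phi} \Phi_w(u)=i^k2^{w-1}\Gamma(1-w)\sin\Big(\frac{\pi w}2\Big)\prod_\pm\frac{\Gamma(\frac{k-1+w}2\pm u)}{\Gamma(\frac{k+1-w}2\pm u)}.
\end{align}
In closed substrips we have $\widehat\phi_w(g)\ll(1+|w|)^{O(1)}T_g^{2\Re(w)-2}$. The same bound, with $1+|u|$ for $T_g$, holds for $\Phi_w(u)$ when $|\Re(u)|\le\half$.
\end{lemma}

\proof
The Weber--Schafheitlin integral \cite[Section 13.41]{wat} and the reflection formula give
\begin{align*}
\int_0^\infty J_\mu(x)J_{\mu'}(x)x^{w-1}dx=\frac{2^{w-1}}\pi\Gamma(1-w)\sin\Big(\frac{\pi(\mu-\mu'+w)}2\Big)\prod_\pm\frac{\Gamma(\frac{\mu\pm\mu'+w}2)}{\Gamma(\frac{\mu\pm\mu'-w}2+1)}.
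\end{align*}
Taking $\mu=k-1$ and $\mu'=\pm2u$ gives (\ref{Phi}). For large weights $k'$ take $\mu=k'-1$ and $\mu'=k-1$. In both cases Stirling's formula gives the bound. For bounded $k'$ the integral is bounded trivially.
\endproof

The next lemma is the $p$-adic counterpart of (\ref{Phi}). It is in the spirit of Soudry's expression \cite{sou} for a Rankin--Selberg gamma factor as the Mellin transform of a product of two Bessel functions, but we prove it directly. Put
\begin{align*}
Y=p^w,\qquad y_1=p^{-w/2+u},\qquad y_2=p^{-w/2-u},
\end{align*}
and let $\pi_u$ be the type with $\cc=0$ and $\xi=p^u$. Define
\begin{align}
\label{Ddef} D_j(\nu)&=Y^{-\nu/2}\sum_{i\ge j}Y^i\big(K_i(\nu;\pi_u)-K_{i+1}(\nu;\pi_u)\big),\\
\label{gam} \gamma_p(\pi)&=\Big(\frac Yp\Big)^{\cc}\frac{\ell(y_1,\pi)\,\ell(y_2,\pi)}{\ell(\frac1{py_1},\pi)\,\ell(\frac1{py_2},\pi)},\\
\cN_p&=\frac{\zeta_p(1)\zeta_p(1+2u)\zeta_p(1-2u)\zeta_p(1-w)}{\zeta_p(w)}.
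\end{align}

\begin{lemma}\label{local}
Let $j,\nu\ge0$.

(i) We have $\int K_j(\nu)\,dm_p=\one_{\nu=0}$.

(ii) If $2|\Re(u)|<\Re(w)<1$, then $D_j(\nu)=\cN_p\int K_j(\nu)\gamma_p\,dm_p$.
\end{lemma}

\proof
We prove (ii), assuming by continuity that $y_1,y_2,\pm p^{-1/2}$ are distinct. Write $y=Y/p$. On the types with $\cc=0$ the kernel is the rational function
\begin{align*}
\gamma(\xi)=\prod_{i=1,2}\frac{(1-\xi/(py_i))(1-1/(py_i\xi))}{(1-y_i\xi)(1-y_i/\xi)}.
\end{align*}
We have $\gamma(0)=y^2$, and $\gamma(\pm p^{-1/2})$ is the value of $\gamma_p$ at the type with $\cc=1$ and $\lambda(p)=\pm p^{-1/2}$.

Let $j\in\{0,1\}$. By (\ref{Kexp}), the types with $\cc=0$ contribute
\begin{align*}
\frac1{2\pi i}\oint_{|\xi|=1}\frac{\xi^{\nu-1}(1-\xi^2)}{(1-p\xi^2)^j}\gamma(\xi)\,d\xi.
\end{align*}
For $j=1$ the residues at $\xi=\pm p^{-1/2}$ are $-\half(1-p^{-1})\xi^\nu\gamma(\xi)$, and they cancel the contribution of the types with $\cc=1$. The poles at $0,y_1,y_2$ leave
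\begin{align}
\label{rhs} \int K_j(\nu)\gamma_p\,dm_p=y^2\one_{\nu=0}+\sum_{i=1,2}\frac{c_iy_i^\nu}{(1-py_i^2)^j},
\end{align}
where
\begin{align*}
c_1=\frac{(1-\frac1p)(1-\frac1{py_1^2})(1-\frac{y_1}{py_2})(1-y)}{(1-\frac1Y)(1-\frac{y_2}{y_1})},\qquad\text{so that}\qquad\cN_pc_1=\frac{Y-py_1/y_2}{(1-\frac{y_2}{y_1})(1-\frac{py_1}{y_2})},
\end{align*}
and $c_2$ is given symmetrically.

On the other side, put $\beta=p\,\zeta_p(2)K_1(0;\pi_u)=\zeta_p(1)\zeta_p(1+2u)\zeta_p(1-2u)$. Then $K_i(0;\pi_u)=\beta p^{-i}$ for $i\ge2$, and $\beta(1-Y^{-1})=\cN_p(1-y)$. Partial summation in (\ref{Ddef}) gives
\begin{align*}
D_0(\nu)&=Y^{-\nu/2}\big(K_0(\nu;\pi_u)+(Y-1)K_1(\nu;\pi_u)\big)+\cN_py^2\one_{\nu=0},\\
D_1(\nu)&=Y^{1-\nu/2}K_1(\nu;\pi_u)+\cN_py^2\one_{\nu=0},\\
D_j(0)&=\beta y^j+\cN_py^{j+1}\qquad(j\ge2).
\end{align*}
By (\ref{Kexp}), with $\xi^2=y_1/y_2$, the coefficient of $y_1^\nu$ is $\cN_pc_1$ in the first line and $\cN_pc_1/(1-py_1^2)$ in the second. This agrees with (\ref{rhs}).

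For $j\ge2$ both sides vanish unless $\nu=0$. The formulae above give
\begin{align*}
D_2(0)-\zeta_p(2)p^{-1}D_1(0)&=\cN_p\big(1-\zeta_p(2)p^{-1}\big)y^2,\\
D_j(0)-p^{-1}D_{j-1}(0)&=\cN_p(1-p^{-1})y^j\qquad(j\ge3).
\end{align*}
The right sides equal $\cN_p\int\one_j\gamma_p\,dm_p$, so (ii) follows from (\ref{ind}) by induction. For (i), repeat the residue calculation with $1$ in place of $\gamma_p$, and then use (\ref{ind}).
\endproof

\section{Arithmetic side}

In this section we express $\cS$ through the sums $\Delta_q(n)$ and split it into a diagonal and an off-diagonal. The diagonal is evaluated in section \ref{diag}. Section \ref{off1} extracts the two-swap terms from the off-diagonal, and section \ref{off2} bounds what remains.

Put $X=p^{-w}$, $x_i=p^{-1/2-z_i}$, $\cL=\prod_i\ell(x_i,\pi)$ and $H_p=W_p(X)\cL$. Mellin inversion gives
\begin{align}
\label{mellin} \cS=\frac1{(2\pi i)^2}\int_{(2)}\int_{(2)}\widetilde V(s)\widetilde\Psi(w)N^sQ^w\sum_f\omega_f\prod_pH_p\;ds\,dw,
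\end{align}
where $H_p$ is evaluated at the type of $f$ at $p$.

Let $h_\nu$ be the complete symmetric polynomial of degree $\nu$ in the $x_i$, and let $|x|=\max|x_i|$. When $\cc=0$ we have $\cL=\sum_{a,a'}h_ah_{a'}\xi^{a-a'}=\sum_\nu b_\nu\lambda(p^\nu)$, where for $\Re(z_i)\ge0$,
\begin{align}
\label{b} b_\nu=\sum_{a\ge0}(h_{\nu+a}-h_{\nu+a+2})h_a=h_\nu+O\big((\nu+1)^r|x|^{\nu+2}\big).
\end{align}
We approximate $H_p$ by a function in which the level and the coefficients are independent of each other, namely
\begin{align*}
H_p^0=\sum_{j,\nu\ge0}X^jb_\nu K_j(\nu).
\end{align*}

\begin{lemma}\label{decomp}
Let $|X|<1$ and $\Re(z_i)\ge\sigma\ge0$. On tempered types we have
\begin{align*}
H_p=H_p^0+\sum_{l\ge1}\sum_{0\le j\le l}\sum_{\nu\ge0}e_p(l,j,\nu)X^lK_j(\nu),
\end{align*}
where $e_p(l,j,\nu)$ is holomorphic in the $z_i$, independent of $w$, and
\begin{align}
\label{e1} e_p(l,j,\nu)\ll p^{-1-12\nu/25}.
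\end{align}
For the full family we have the stronger bound
\begin{align}
\label{e2} e_p(l,j,\nu)\ll p^{-\sigma-\max(l-j,1)-12\nu/25}.
\end{align}
\end{lemma}

\proof
The function $G=\sum_\nu h_\nu K_1(\nu)$ equals $\cL$ when $\cc=1$. When $\cc\ge2$ we have $G=0$ and $\cL=1$. By (\ref{Kj}) and (\ref{ind}),
\begin{align*}
H_p-H_p^0=X\sum_\nu(h_\nu-b_\nu)K_1(\nu)+(1-b_0)\sum_{j\ge2}X^jK_j(0)+E,
\end{align*}
where for the newform family
\begin{align*}
E=-XG\one_0-\zeta_p(2)p^{-1}X^2K_1(0)-p^{-1}\sum_{j\ge2}X^{j+1}K_j(0),
\end{align*}
and for the full family, with $F=K_1(0)\cL-G$,
\begin{align*}
E=XF\one_0+\zeta_p(2)\sum_{l\ge2}p^{1-l}X^l\Big(F\one_0+\sum_{\nu\ge1}h_\nu K_1(\nu)\Big).
\end{align*}
In view of (\ref{b}), it remains to expand $G\one_0$ and $F\one_0$ in the functions $K_0(\nu)$. As functions of $\xi$ they are invariant under $\xi\mapsto1/\xi$ and holomorphic for $p^{-12/25}\le|\xi|\le p^{12/25}$. On this annulus (\ref{K1}) gives $K_1(\nu)\ll(\nu+1)p^{-1+12\nu/25}$. Therefore $G=K_1(0)+O(p^{-1-\sigma})$ and $\cL=1+O(p^{-\sigma})$, so that $G\ll p^{-1}$ and $F\ll p^{-1-\sigma}$. Cauchy's estimate for the Laurent coefficients finishes the proof.
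\endproof

Let $\ft=(L,J,t)$ run over triples of positive integers with $J\,|\,L$ and $t\,|\,L^\infty$. For $p\nmid L$ put $H_{\ft,p}=H_p^0$. For $p\,|\,L$ put $H_{\ft,p}=e_p(l,j,\nu)X^lK_j(\nu)$, where $l,j,\nu$ are the valuations of $L,J,t$, and let $e_\ft(s)$ be the product of these $e_p(l,j,\nu)$. For $(n,L)=1$ put $B_L(n;s)=\prod_{p\nmid L}b_{v_p(n)}$. Then $\prod_pH_p=\sum_\ft\prod_pH_{\ft,p}$ and
\begin{align}
\label{Zt} \sum_f\omega_f\prod_pH_{\ft,p}=e_\ft(s)\sum_{(dn,L)=1}(dL)^{-w}B_L(n;s)\Delta_{dJ}(nt).
\end{align}
Everything converges absolutely on the contours of (\ref{mellin}). Thus $\cS=\sum_\ft\cS_\ft$, where
\begin{align}
\label{St} \cS_\ft&=\sum_{(dn,L)=1}\Psi\Big(\frac{dL}Q\Big)a_\ft(n)\Delta_{dJ}(nt),\\
\label{at} a_\ft(n)&=\frac1{2\pi i}\int_{(\sigma)}\widetilde V(s)N^se_\ft(s)B_L(n;s)\,ds.
\end{align}
Any $\sigma\ge\epsilon$ may be used, and (\ref{b}) gives
\begin{align}
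\label{Bbound} B_L(n;s)\ll n^{-1/2-\sigma+\epsilon}.
\end{align}
Letting $\sigma\to\infty$ shows that $a_\ft(n)=0$ for $n>2N$. Also $\cS_\ft=0$ for $L>2Q$.

By (\ref{pet}) we write $\cS_\ft=\cD_\ft+\cO_\ft$, where $\cD_\ft$ comes from the term $\one_{nt=1}$ and $\cO_\ft$ from the Kloosterman sums. Their moduli are $m=dJc$ with $c\ge1$. We open $\Psi$ by Mellin inversion on $\Re(w)=-7/4$ and use
\begin{align*}
d^{-w}J_{k-1}\Big(\frac{4\pi\sqrt{nt}}m\Big)=\Big(\frac{Jc}{4\pi\sqrt{nt}}\Big)^w\phi_w\Big(\frac{4\pi\sqrt{nt}}m\Big).
\end{align*}
After removing the condition $(d,L)=1$ by M\"obius inversion, we sum over $d$ by (\ref{kuz}). This gives
\begin{multline}
\label{dual} \cO_\ft=\frac{2\pi i^{-k}}{2\pi i}\int_{(-7/4)}\widetilde\Psi(w)\Big(\frac Q{4\pi L}\Big)^w\sum_{L_1|L}\mu(L_1)\sum_{c\ge1}(Jc)^w\\
\times\sum_g\varpi_g\widehat\phi_w(g)\sum_{(n,L)=1}\frac{a_\ft(n)}{(nt)^{w/2}}K_{g,L_1Jc}(nt)\,dw.
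\end{multline}

We record one more estimate. By (\ref{Kbound}) and Lemma \ref{local}(i), $\int|K_j(\nu)|\,dm_p\le3\nu+1$. So (\ref{e1}) shows that for $|X|\le p^{-9/10}$,
\begin{align}
\label{rankin} \sum_{l,j,\nu}p^{(l+\nu)/4}\int\big|e_p(l,j,\nu)X^lK_j(\nu)\big|\,dm_p\ll p^{-3/2}.
\end{align}

\section{Diagonal}\label{diag}

The diagonal produces the zero-swap term.

\begin{lemma}\label{diaglem}
For $N\le Q^4$ and $Z\ge1$ we have
\begin{align*}
\sum_\ft\cD_\ft&=\frac1{2\pi i}\int_{(\epsilon)}\widetilde V(s)N^s\cM_\emptyset\,ds+O(Q^{1/2+O(\epsilon)}),\\
\sum_{Lt>Z}|\cD_\ft|&\ll Q^{1+O(\epsilon)}Z^{-1/4}.
\end{align*}
\end{lemma}

\proof
By Lemma \ref{local}(i), the diagonal part of (\ref{Zt}) is $\prod_p\int H_{\ft,p}\,dm_p$. The factors with $p\nmid L$ equal $b_0/(1-X)$. Take $\Re(s)=\epsilon$, so that $b_0=1+O(p^{-1-\epsilon})$. The second claim follows on the line $\Re(w)=1+\epsilon$, by inserting $(Lt/Z)^{1/4}$ and using (\ref{rankin}).

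The sum over all $\ft$ is
\begin{align*}
\prod_p\int H_p\,dm_p=\zeta(w)\prod_p\big(b_0+O(p^{-3/2})\big)\qquad(\Re(w)\ge\half).
\end{align*}
We move to $\Re(w)=\half$. The residue at $w=1$ gives $\cM_\emptyset$.
\endproof

\section{Off-diagonal, Part 1}\label{off1}

Here we evaluate $\cO_\ft$ when $Lt$ is small. For $U=\{i,i'\}$ consider the point
\begin{align}
\label{point} \frac w2-u=\frac12-z_i,\qquad\frac w2+u=\frac12-z_{i'},
\end{align}
that is, $w=1-z_U$ and $u=(\alpha_i-\alpha_{i'})/2$. At this point (\ref{gam}) becomes
\begin{align*}
\gamma_p=p^{-\cc z_U}\prod_{h\in U}\frac{\ell(p^{-1/2+z_h},\pi)}{\ell(p^{-1/2-z_h},\pi)}.
\end{align*}
Hence the integral in (\ref{MU}) is exactly $\int H_p\gamma_p\,dm_p$. Define $\cM_{U,\ft}$ by replacing it with $\int H_{\ft,p}\gamma_p\,dm_p$. For $\Re(s)=\epsilon$ we have $\gamma_p\ll1$ on tempered types. So (\ref{rankin}) and (\ref{sep}) give
\begin{align}
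\label{complete} \sum_{Lt\le Z}\cM_{U,\ft}=\cM_U+O\big(Q^{1+\epsilon}Z^{-1/4}(1+|s|)^{O(1)}\big).
\end{align}

\begin{lemma}\label{small}
Let $A=2+r/4$ in the setting of Theorem \ref{main1}, and $A=1+\epsilon$ in the setting of Theorem \ref{main2}. For $N\le Q^4$ we have
\begin{align*}
\cO_\ft=\sum_{|U|=2}\frac1{2\pi i}\int_{(\epsilon)}\widetilde V(s)N^s\cM_{U,\ft}\,ds+O\Big(Q^{O(\epsilon)}(Lt)^{O(1)}\Big(\frac{\sqrt N}Q\Big)^A\Big).
\end{align*}
\end{lemma}

\proof
By Lemma \ref{arch} and (\ref{ls}) we may move the contour in (\ref{dual}) to $\Re(w)=-A$. We insert (\ref{at}) with $\sigma$ large, and the $n$-sum becomes an Euler product. We aim to move $s$ to the line $\Re(s+w/2)=\epsilon$, on which
\begin{align}
\label{size} |N^sQ^w|=N^\epsilon(\sqrt N/Q)^A.
\end{align}

Put $x_i^*=x_iY^{-1/2}$, and let $E_a$ be the elementary symmetric polynomials in the $x_i^*$. For a type with $\cc=0$, summing two geometric series gives
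\begin{align*}
\sum_\nu h_\nu Y^{-\nu/2}\lambda(p^\nu)=\Big(1-\sum_{2\le a\le r}(-1)^aE_a\lambda(p^{a-2})\Big)\prod_i\ell(x_i^*,\pi).
\end{align*}
Together with (\ref{b}) this shows that
\begin{align}
\label{euler} \sum_\nu b_\nu Y^{-\nu/2}\lambda(p^\nu)=\big(1+O(p^{-1-\epsilon})\big)\prod_i\ell(x_i^*,\pi),
\end{align}
provided that $\Re(s)\ge\epsilon$, $\Re(s+w/2)\ge\epsilon$ and $p^{-1/2}\le|\xi|\le p^{1/2}$.

\medskip
{\it Forms with entire $L$-function.} Suppose that $g$ is not an Eisenstein series of level one. We use (\ref{euler}) for $p\nmid Lc$ and (\ref{Kbound}) for $p\,|\,Lc$. The Euler product is then $\prod_iL(\half+z_i+\frac w2,g)$ times a function which is holomorphic for $\Re(s+w/2)\ge\epsilon$ and is
\begin{align*}
\ll c^{\epsilon/4}(Lt)^{O(1)}K_{g,L_1Jc}(1).
\end{align*}
By (\ref{ls}) we have $\sum_{T_g\le T}\varpi_gK_{g,q}(1)\ll T^2$. On the line $\Re(s+w/2)=\epsilon$, the sums over $c$ and over dyadic ranges of $T_g$ are therefore majorized by
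\begin{align*}
(Lt)^{O(1)}(1+|s|+|w|)^{O(1)}\sum_{c}\sum_{T\text{ dyadic}}(cT^2)^{-A+A'+\epsilon/2}.
\end{align*}
Here $A'=r/4$ by convexity and $A'=0$ under (\ref{glh}). In either setting the sums converge, and by (\ref{size}) these $g$ contribute to the error term.

\medskip
{\it The Eisenstein series of level one.} Now the type at each prime is $\pi_u$, and we include the sums over $L_1$ and $c$ and the factor $e_\ft(s)L^{-w}$ in the Euler product. In the notation of (\ref{Ddef}), its factor at $p$ is
\begin{align}
\label{Fp1} F_p&=e_p(l,j,\nu)X^lD_j(\nu)&&(p\,|\,L),\\
\label{Fp2} F_p&=\sum_{i,\nu\ge0}b_\nu Y^{i-\nu/2}K_i(\nu;\pi_u)=\sum_{j,\nu\ge0}X^jb_\nu D_j(\nu)&&(p\nmid L).
\end{align}
The last equality is partial summation, using $Y^i\sum_{j\le i}X^j=\sum_{j\le i}Y^j$. Thus $F_p$ is obtained from $H_{\ft,p}$ by replacing each $K_j(\nu)$ with $D_j(\nu)$. Define
\begin{align*}
\cA_p=F_p\,\zeta_p(1-w)^{-1}\prod_{h=1}^r\prod_\pm\zeta_p\big(\half+z_h+\tfrac w2\pm u\big)^{-1},\qquad\cA=\prod_p\cA_p.
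\end{align*}
Suppose that
\begin{align}
\label{region} \Re(w)=-A,\qquad\Re(s+w/2)\ge\epsilon,\qquad|\Re(u)|\le\half-2\epsilon.
\end{align}
Then $K_i(\nu;\pi_u)\ll(\nu+1)p^{\nu/2-i}$, so the terms of (\ref{Fp2}) with $i\ge1$ are $O(p^{-2})$. By (\ref{euler}), $\cA$ is holomorphic and $\ll(Lt)^{O(1)}$ in the region (\ref{region}). The contribution to $\cO_\ft$ is
\begin{multline}
\label{eis} \frac{i^{-k}}{(2\pi i)^3}\iiint\widetilde V(s)\widetilde\Psi(w)N^sQ^w(4\pi)^{1-w}\Phi_w(u)\zeta(1-w)\\
\times\frac{\prod_h\prod_\pm\zeta(\half+z_h+\frac w2\pm u)}{\zeta(1+2u)\zeta(1-2u)}\,\cA\;ds\,du\,dw,
\end{multline}
with $\Re(s)$ large, $\Re(u)=0$ and $\Re(w)=-A$.

We indent the $u$-contour to pass to the right of the origin along a semicircle of radius $1/10$. No zero of $\zeta(1\pm2u)$ is crossed. Then we move $s$ to $\Re(s+w/2)=\epsilon$. In the shifted integral the indentation can be removed, and the estimate of the previous step applies. By (\ref{sep}) the poles that we cross are simple. They lie at
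\begin{align*}
\half+z_i+\tfrac w2\pm u=1\qquad(1\le i\le r).
\end{align*}
At such a pole the residue of the quotient of zeta functions in (\ref{eis}) is
\begin{align}
\label{res} \frac1{\zeta(1\pm2u)}\prod_{h\ne i}\zeta(1+\alpha_h-\alpha_i)\,\zeta(1+\alpha_h-\alpha_i\mp2u),
\end{align}
because the other factor with $h=i$ cancels $\zeta(1\mp2u)$.

In this residue we move $u$ to $\Re(u)=\pm(\half-2\epsilon)$, staying in (\ref{region}). The denominator of (\ref{res}) has no zeros on the way. On the new line $\Re(s+w/2)\le3\epsilon$, so the new integral belongs to the error term. For the upper sign no pole is crossed, thanks to the indentation. For the lower sign we cross the poles $u=(\alpha_i-\alpha_{i'})/2$ with $i'\ne i$, at which the polar zeta factor has residue $\half$. These are the points (\ref{point}).

Each $U=\{i,i'\}$ arises from two ordered pairs, which contribute equally because the integrand of (\ref{eis}) is even in $u$. We use $s$ in place of $w=1-z_U$ as the remaining variable, which gives a factor $2$. The contribution of $U$ is then
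\begin{align}
\label{Uterm} \frac1{2\pi i}\int\widetilde V(s)\widetilde\Psi(w)N^sQ^w\,2i^{-k}(4\pi)^{1-w}\Phi_w(u)\zeta(1-w)\prod_{\substack{h\notin U\\h'\in U}}\zeta(1+z_h-z_{h'})\,\cA\;ds,
\end{align}
on a line $\Re(s)=(1+A)/2+o(1)$.

\medskip
{\it Identification with the two-swap term.} We have $\zeta(w)=2^w\pi^{w-1}\sin(\frac{\pi w}2)\Gamma(1-w)\zeta(1-w)$. So (\ref{Phi}) and (\ref{point}) give
\begin{align}
\label{infty} 2i^{-k}(4\pi)^{1-w}\Phi_w(u)\zeta(1-w)=\zeta(1-z_U)\prod_{h\in U}\mathcal X(z_h).
\end{align}
Along (\ref{point}), for $\Re(s)\ge\epsilon$ and $Q$ large, we have $|Y/p|\le p^{-3\epsilon/2}$ and $x_h^*p^{\pm u}\ll p^{-1+\epsilon/2}$. Also $K_j(0;\pi_u)=p^{-j}(1+O(p^{-1+\epsilon/2}))$ for $j\ge1$. By (\ref{euler}) and (\ref{F\string p2}) we deduce that for $p\nmid L$,
\begin{align*}
F_p\prod_h\ell(x_h^*,\pi_u)^{-1}=\sum_{j\ge0}(Y/p)^j+O(p^{-1-\epsilon}),
\end{align*}
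that is, $\cA_p=1+O(p^{-1-\epsilon})$. The factors with $p\,|\,L$ are holomorphic and bounded. Since $(1+A)/2<k/2$, the right side of (\ref{infty}) has no poles in the way, and we may move the contour in (\ref{Uterm}) to $\Re(s)=\epsilon$.

On this line Lemma \ref{local}(ii) applies, and gives $F_p=\cN_p\int H_{\ft,p}\gamma_p\,dm_p$. In the definition of $\cA_p$, the four zeta factors with $h\in U$ are $\zeta_p(1)^2\zeta_p(1+2u)\zeta_p(1-2u)$. Therefore
\begin{align*}
\cA_p\,\zeta_p(1-z_U)\prod_{\substack{h\notin U\\h'\in U}}\zeta_p(1+z_h-z_{h'})=\Big(1-\frac1p\Big)\int H_{\ft,p}\gamma_p\,dm_p.
\end{align*}
The zeta factors on the left are those of (\ref{MU}) which involve an index in $U$. The other zeta factors of (\ref{MU}) have absolutely convergent Euler products on our line. With (\ref{infty}), it follows that the integrand of (\ref{Uterm}) is $\widetilde V(s)N^s\cM_{U,\ft}$.
\endproof

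\section{Off-diagonal, Part 2}\label{off2}

It remains to bound $\cO_\ft$ when $Lt$ is large. On the Lindel\"of hypothesis this can be done on the original spectral side.

\begin{lemma}\label{tail1}
Assume (\ref{glh}). For either family, $N\le Q^4$ and $Z\ge1$, we have
\begin{align*}
\sum_{Lt>Z}|\cO_\ft|\ll Q^{1+O(\epsilon)}Z^{-1/4}.
\end{align*}
\end{lemma}

\proof
By Lemma \ref{diaglem} it is enough to prove this for $\cS_\ft$. The left side of (\ref{Zt}) equals
\begin{align}
\label{direct} \sum_f\omega_f\prod_iL(\half+z_i,f)\prod_p\frac{H_{\ft,p}}\cL.
\end{align}
Let $\Re(s)\ge\epsilon$ and $\Re(w)\ge1+\epsilon$. On tempered types $\cL^{-1}\ll1$. By (\ref{Kbound}), the quotient $H_p^0/\cL$ is $1+O(p^{-2})$ if $\cc=0$ and $O(p^{-(1+\epsilon)\cc})$ if $\cc\ge1$. Since $K_j(\nu)=0$ for $j<\cc$, we get from (\ref{e1}) that
\begin{align*}
\sum_{l,j,\nu}p^{(l+\nu)/4}\big|e_p(l,j,\nu)X^lK_j(\nu)\big|\ll p^{-1-\frac23\max(\cc,1)}.
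\end{align*}
We bound the product of $L$-functions by $(q_f(1+|s|))^{\epsilon/2}$ and use $\sum_{q_f=q}\omega_f\ll1$. The sum over $\ft$ of $(Lt)^{1/4}$ times the modulus of (\ref{direct}) is then
\begin{align*}
\ll(1+|s|)\prod_p\big(1+O(p^{-1-\epsilon/2})\big)\ll1+|s|.
\end{align*}
Now take the contours $\Re(s)=\epsilon$ and $\Re(w)=1+\epsilon$.
\endproof

Unconditionally we use the large sieve at the complementary level. This needs the stronger bound (\ref{e2}), and it is the only step that is restricted to the full family.

\begin{lemma}\label{tail2}
Let $C=\sqrt N/Q\le Q$ and $Z\ge1$. For the full family we have
\begin{align*}
\sum_{Lt>Z}|\cO_\ft|\ll Q^{O(\epsilon)}\big(QC^{3/2}Z^{-1/10}+Q^{9/10}C\big).
\end{align*}
\end{lemma}

\proof
We may assume that $L\le2Q$. With $l,j,\nu$ the valuations of $L,J,t$, put
\begin{align*}
\mathcal E_\ft(\sigma)=\prod_{p|L}p^{-\sigma-\max(l-j,1)-12\nu/25}.
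\end{align*}
By (\ref{e2}), (\ref{at}) and (\ref{Bbound}), for $\sigma\in\{\frac12,\frac34\}$,
\begin{align}
\label{abound} a_\ft(n)\ll Q^{O(\epsilon)}\mathcal E_\ft(\sigma)\,n^{-1/2}(N/n)^\sigma.
\end{align}

$\bullet$ {\it Case 1: $t>Q^3$.} Here $\cO_\ft=\cS_\ft$. We bound (\ref{St}) trivially, using $\Delta_q(n)\ll n^\epsilon$. These $\ft$ contribute at most
\begin{align*}
Q^{1+O(\epsilon)}\sqrt N\sum_\ft\frac{\mathcal E_\ft(\frac12)}L\,t^\epsilon\Big(\frac t{Q^3}\Big)^{9/20}\ll Q^{13/20+O(\epsilon)}C.
\end{align*}
The sum converges because $9/20<12/25$.

$\bullet$ {\it Case 2: $t\le Q^3$.} We split the $n$-sum in (\ref{dual}) into dyadic blocks $M/2<n\le M$ with $M\ll N$. Since $(n,t)=1$ and by (\ref{Kbound}), $K_{g,q}(nt)$ is $K_{g,q}(n)$ times a factor which is independent of $n$ and $\ll t^{\theta+\epsilon}$. Put
\begin{align*}
C_1=\frac{L\sqrt{Mt}}{QJ}.
\end{align*}
For each $c$ we move the $w$-contour to $\Re(w)=-\epsilon$ if $c\le C_1$, and to $\Re(w)=-1-\epsilon$ otherwise. By Lemma \ref{arch} and (\ref{ls}) the $g$-sum converges absolutely on both lines. With $\|a_\ft\|_2$ denoting the norm on the block, the block contributes
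\begin{multline*}
\ll Q^{O(\epsilon)}t^\theta\|a_\ft\|_2\sum_{c\ge1}\min\Big(1,\frac{C_1}c\Big)^{1+\epsilon}\Big(1+\frac M{Jc}\Big)^{1/2}\\
\ll Q^{O(\epsilon)}t^\theta\|a_\ft\|_2\Big(C_1+\Big(\frac{MC_1}J\Big)^{1/2}\Big).
\end{multline*}
We apply (\ref{abound}) with $\sigma=\half$ to the first term and with $\sigma=\frac34$ to the second. The powers of $M$ cancel, and we obtain
\begin{align}
\label{twoterms} \cO_\ft\ll Q^{O(\epsilon)}\Big(C\,\mathcal E_\ft(\half)\frac LJ\,t^{1/2+\theta}+QC^{3/2}\,\mathcal E_\ft(\tfrac34)\frac{L^{1/2}}J\,t^{1/4+\theta}\Big).
\end{align}

Let $L_0$ be the product of the primes dividing $L$. The first term of (\ref{twoterms}) is at most $CL_0^{-1/2}t^{1/50+\theta}$, and each $L_0\le2Q$ arises from $O(Q^\epsilon)$ of our triples. Since $\half+3(\frac1{50}+\theta)<\frac9{10}$, the first terms sum to $O(Q^{9/10}C)$.

In the second term we insert $(Lt/Z)^{1/10}$ and sum over all $\ft$. This gives $QC^{3/2}Z^{-1/10}$ times an Euler product, whose factor at $p$ is at most
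\begin{align*}
1+\sum_{l\ge1}\sum_{\nu\ge0}(l+1)\,p^{-3/4-2l/5}\,p^{-(\frac{12}{25}-\frac14-\theta-\frac1{10})\nu}=1+O(p^{-23/20}),
\end{align*}
as $\frac{12}{25}-\frac14-\theta-\frac1{10}>\frac1{50}$. The product converges.
\endproof

{\it Proof of Theorems \ref{main1} and \ref{main2}.} There are at most $Z^3$ triples with $Lt\le Z$. By Lemmas \ref{diaglem} and \ref{small} and by (\ref{complete}), there is $B\ge1$, independent of $\epsilon$, such that the error in (\ref{mainline}) is
\begin{align*}
\ll Q^{O(\epsilon)}\big(Q^{1/2}+QZ^{-1/4}+Z^BC^A\big)+\sum_{Lt>Z}|\cO_\ft|,\qquad C=\sqrt N/Q.
\end{align*}

For Theorem \ref{main1} take $Z=Q^{1/(2B)}$ and apply Lemma \ref{tail2}. If $C\le Q^{\delta/2}$, and $\delta$ and $\epsilon$ are small in terms of $A$ and $B$, then every term is $O(Q^{1-\delta})$.

For Theorem \ref{main2} we have $C\le Q^{1-\eta/2}$ and $A=1+\epsilon$. Take $Z=Q^{\eta/(4B)}$, apply Lemma \ref{tail1}, and choose $\epsilon$ small in terms of $\eta$ and $B$. \qed

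\end{document}
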